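\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,booktabs}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Critical exponent for viscoelastic waves]{The critical exponent for semilinear viscoelastic waves with memory in two and three dimensions}
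\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the critical exponent for the wave equation with source $|u|^p$ in a viscoelastic solid with a completely monotone memory kernel. If the kernel decays like $t^{-\gamma}$ with $1<\gamma\leqslant2$, the threshold between small data blow-up and global existence is
\[
p_{\mathrm{crit}}=3-\frac2{\gamma+1}\ \text{ in }\R^3,\qquad p_{\mathrm{crit}}=4-\frac2{\gamma+1}\ \text{ in }\R^2 .
\]
Every faster decay gives $\frac73$ and $\frac{10}3$, respectively. At the threshold itself, logarithmic corrections of the kernel decide through an integral test, and both outcomes occur. The result covers exponential kernels and the fractional Kelvin--Voigt and Zener laws. The proof represents the fundamental solution as a free wave with a random arrival time, and both directions follow from the concentration of that time.
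\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the critical exponent for the Cauchy problem
\begin{equation}\label{Main}
\begin{cases}
\displaystyle u_{tt}-\Delta u-\nu\Delta u_t-\int_0^\infty g(\tau)\bigl[\Delta u(t)-\Delta u(t-\tau)\bigr]\dd\tau=|u|^p,&x\in\R^n,\ t>0,\\
(u,u_t)(0,x)=(u_0,u_1)(x),\qquad u(t,x)=0\ \text{ for }t<0,&x\in\R^n,
\end{cases}
\end{equation}
where $n\in\{2,3\}$ and $p>1$. Our standing assumption on the viscosity $\nu$ and the memory kernel $g$ is
\begin{equation}\label{Standing}
\nu\geqslant0,\quad g\text{ is completely monotone},\quad\int_0^\infty\min\{1,\tau\}g(\tau)\dd\tau<\infty,\quad(\nu,g)\neq(0,0).
\end{equation}
It describes the dissipative solids with a nonnegative relaxation spectrum, which form the usual class in linear viscoelasticity \cite{Pruss,Mainardi}. If $\nu=0$ and $g$ is integrable, then \eqref{Main} is the classical equation with memory
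\[
u_{tt}-c_\infty^2\Delta u+\int_0^tg(t-\tau)\Delta u(\tau)\dd\tau=|u|^p,\qquad c_\infty^2=1+\int_0^\infty g(\tau)\dd\tau .
\]
If $\nu=0$ and $g(\tau)=\alpha\tau^{-1-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$, it is the fractional Kelvin--Voigt equation $u_{tt}-\Delta u-\partial_t^\alpha\Delta u=|u|^p$ with the Riemann--Liouville derivative.

The threshold is known for two equations without memory. For $\nu=0$ and $g=0$ it is the Strauss exponent, which equals $1+\sqrt2$ for $n=3$ and $\frac{3+\sqrt{17}}2$ for $n=2$ \cite{John,Glassey-1,Glassey-2}. For $\nu>0$ and $g=0$, D'Abbicco and Reissig \cite{DR} obtained global existence for $p>1+\frac3{n-1}$ and blow-up for $p\leqslant1+\frac2{n-1}$. Chen \cite{Chen} recently showed that the threshold in three dimensions is $\frac73$. The planar case has been settled as well, and radial solutions in dimensions $n\geqslant4$ have the Strauss threshold; see \cite{Radial} and the references there.

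Less is known when memory is present. Linear decay rates in the whole space were studied in \cite{CGP}, and blow-up was proved by energy methods, for instance, in \cite{KM}. Such methods do not locate the threshold for small localized data. For the dissipative Moore--Gibson--Thompson equation, which is closely related to an exponential kernel, Chen and Ikehata \cite{CI} proved existence and nonexistence results that leave the threshold undetermined when $n\geqslant2$. We are not aware of any kernel $g\neq0$ for which the critical exponent of \eqref{Main} had been found.

The obstacle is that a general kernel offers little explicit structure. There are no characteristic roots to expand. The propagation speed may be finite or infinite, and the fundamental solution may keep a singular part for all time. If $g$ decays slowly, the profile of the wave front is not Gaussian and has a heavy tail.

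The answer can be anticipated from the width of the front. Let
\begin{equation}\label{V}
V(T):=\nu+\int_0^T\tau g(\tau)\dd\tau
\end{equation}
be the viscosity that is effective on the time scale $T$. At time $t$ one expects a front of width $w$, where $w^2\approx tV(w)$, and of height $(tw)^{-\frac{n-1}2}$. The source then has total mass about $t^{n-1}w\,(tw)^{-\frac{(n-1)p}2}$. If $V(T)\approx T^{2-\gamma}$, then $w\approx t^{1/\gamma}$, and this mass is integrable in time exactly when $p$ exceeds
\begin{equation}\label{pn}
p_n(\gamma):=\frac{2(n\gamma+1)}{(n-1)(\gamma+1)}=
\begin{cases}
3-\frac2{\gamma+1}&\text{if }n=3,\\[1mm]
4-\frac2{\gamma+1}&\text{if }n=2.
\end{cases}
\end{equation}

We prove that $p_n(\gamma)$ is the critical exponent, and we decide the case $p=p_n(\gamma)$. The fundamental solution is a superposition of free waves in which the wave of radius $r$ arrives at a random time. This is a form of the subordination principle of Pr\"uss \cite[Chapter~4]{Pruss}, and the resulting positivity is the theorem of Hanyga and Seredy\'nska \cite{HS}. We extract two quantitative consequences from it.

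First, an upper bound for the concentration of the arrival time places the fundamental solution in a space-time amalgam space. This gives global existence whatever its local singularities are. Second, a variance bound shows that the mass created by the source up to time $w$ reappears on the front at time $t$. For $g=0$ and $n=3$, this feedback and its treatment by a delayed slicing argument are due to Chen \cite[Section~7]{Chen}, who derives them from pointwise expansions of the kernel. Here the feedback is an inequality between space-time integrals of $|u|^p$. It needs no pointwise lower bound, and for that reason it holds for every kernel in \eqref{Standing}.

\medskip
\noindent\textbf{Notation.} We write $f\lesssim h$ if $f\leqslant Ch$, and $f\approx h$ if $f\lesssim h\lesssim f$. Constants may depend on $n,p,\nu,g$ and on the constants in the hypotheses. In Sections~\ref{Sec-Front}--\ref{Sec-Critical} they may also depend on the solution. We put $\langle\rho\rangle:=1+|\rho|$ and $p':=\frac p{p-1}$, and $B_R$ is the ball of radius $R$ about the origin. For $k\in\Z^d$ let $\Box_k:=k+[0,1)^d$. For a function $v$ and a nonnegative measure $N$ on $\R^d$, the amalgam norms (see \cite{FS}) are
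\[
\|v\|_{\X_p}:=\Bigl(\sum_{k\in\Z^d}\sup_{\Box_k}|v|^p\Bigr)^{1/p},\qquad
\|N\|_{\M_p}:=\Bigl(\sum_{k\in\Z^d}N(\Box_k)^p\Bigr)^{1/p}.
\]
We use them with $d=n$ and $d=1+n$. Functions of $(t,x)$ that are given for $t\geqslant0$ are extended by zero.

\section{Main results}

Let $\A$ be the space of pairs $(u_0,u_1)\in\mathcal C^4\times\mathcal C^2$ with finite norm
\[
\|(u_0,u_1)\|_{\A}:=\sum_{|\kappa|\leqslant4}\|\partial^\kappa u_0\|_{\X_1}+\sum_{|\kappa|\leqslant2}\|\partial^\kappa u_1\|_{\X_1}.
\]
It contains all pairs of Schwartz functions. Let $K$ be the forward fundamental solution of the linear equation and $S(t)$ the velocity propagator; both are constructed in Section~\ref{Sec-Linear}. We set
\[
v_1:=u_1-\nu\Delta u_0,\qquad u_{\lin}(t):=\partial_tS(t)u_0+S(t)v_1 .
\]
A \emph{mild solution} on $[0,T)$ is a continuous function on $[0,T)\times\R^n$ that is bounded on $[0,T']\times\R^n$ for each $T'<T$ and satisfies
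\begin{equation}\label{Mild}
u=u_{\lin}+K*|u|^p,
\end{equation}
where the convolution is taken in space-time. Every pair in $\A$ has a unique maximal mild solution. Its existence time is denoted by $T_{\max}$, and the solution is unbounded if $T_{\max}<\infty$.

A continuous function $\ell:[2,\infty)\to(0,\infty)$ is said to be \emph{of logarithmic type} if
\[
\ell(T')\approx\ell(T)\quad\text{whenever}\quad2\leqslant T\leqslant T'\leqslant T^2 .
\]
The functions $(\log T)^b$ with $b\in\R$ are examples. For such an $\ell$ and for $\gamma\in[1,2]$, we put
\[
\mathcal I:=\int_2^\infty\ell(T)^{-\frac{n-1}{\gamma+1}}\,\frac{\mathrm dT}T\in(0,\infty].
\]

\begin{theorem}[Small data global in-time existence]\label{Thm-Global}
Assume \eqref{Standing} and $V(T)\gtrsim T^{2-\gamma}\ell(T)$ for $T\geqslant2$, where $\gamma\in[1,2]$ and $\ell$ is of logarithmic type. Let
\[
p>p_n(\gamma),\qquad\text{or}\qquad p=p_n(\gamma)\ \text{ and }\ \mathcal I<\infty .
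\]
Then there is $\varepsilon>0$ such that $T_{\max}=\infty$ whenever $\|(u_0,u_1)\|_{\A}\leqslant\varepsilon$, and $\|u\|_{\X_p}\lesssim\|(u_0,u_1)\|_{\A}$. In particular, $u\in L^p([0,\infty)\times\R^n)$ and $\|u(t,\cdot)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}[Finite-time blow-up]\label{Thm-Blowup}
Assume \eqref{Standing} and $V(T)\lesssim T^{2-\gamma}\ell(T)$ for $T\geqslant2$, where $\gamma\in[1,2]$ and $\ell$ is of logarithmic type. Let
\[
1<p<p_n(\gamma),\qquad\text{or}\qquad p=p_n(\gamma)\ \text{ and }\ \mathcal I=\infty .
\]
If $u_0,u_1\in\mathcal C_0^\infty$ are not both zero and
\begin{equation}\label{Sign}
m_1:=\int_{\R^n}u_1(x)\dd x\geqslant0,
\end{equation}
then $T_{\max}<\infty$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{Thm-Global} applies without change to the source $|u|^{p-1}u$. For this source, data with $u_0=0$ and $u_1\geqslant0$ have nonnegative solutions, because $K\geqslant0$. Hence Theorem~\ref{Thm-Blowup} applies to such data, and the threshold is the same.
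\end{remark}

The hypotheses of the two theorems match, which gives the threshold.

\begin{coro}[Critical exponent]\label{Coro}
Assume \eqref{Standing}.
\begin{enumerate}
\item[(i)] If $\log V(T)/\log T\to2-\gamma$ as $T\to\infty$, then the critical exponent of \eqref{Main} is $p_n(\gamma)$. That is, all small data in $\A$ have global solutions for $p>p_n(\gamma)$, while all data as in Theorem~\ref{Thm-Blowup} blow up for $1<p<p_n(\gamma)$.
\item[(ii)] If $V(T)\approx T^{2-\gamma}\ell(T)$ with $\ell$ of logarithmic type, then small data global existence holds at $p=p_n(\gamma)$ if and only if $\mathcal I<\infty$.
\item[(iii)] Without any condition on $V$, small data global existence holds for $p>p_n(2)$ and fails for $1<p\leqslant p_n(1)=\frac{n+1}{n-1}$.
\end{enumerate}
\end{coro}

Computing $V$ from \eqref{V} yields the following table, in which $\nu\geqslant0$ is arbitrary.

\begin{center}
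\small
\begin{tabular}{lccl}
\toprule
Kernel as $\tau\to\infty$&$n=3$&$n=2$&Global at $p=p_{\mathrm{crit}}$\\
\midrule
$\int_0^\infty\tau g(\tau)\dd\tau<\infty$&$\frac73$&$\frac{10}3$&no\\[1.5mm]
$g\approx\tau^{-2}(\log\tau)^b$, $b>-1$&$\frac73$&$\frac{10}3$&iff $b+1>\frac3{n-1}$\\[1.5mm]
$g\approx\tau^{-\gamma}(\log\tau)^b$, $1<\gamma<2$&$3-\frac2{\gamma+1}$&$4-\frac2{\gamma+1}$&iff $b>\frac{\gamma+1}{n-1}$\\[1.5mm]
$g\approx\tau^{-1}(\log\tau)^{b}$, $b<-1$&$2$&$3$&no\\
\bottomrule
\end{tabular}
\end{center}

The first row contains all exponential kernels. The fractional Kelvin--Voigt and Zener laws of order $\alpha\in(0,1)$ have $g\approx\tau^{-1-\alpha}$ for large $\tau$. Their critical exponents are therefore $\frac{4+3\alpha}{2+\alpha}$ for $n=3$ and $\frac{6+4\alpha}{2+\alpha}$ for $n=2$, with blow-up at the critical power. Since $p_n(2)$ is smaller than the Strauss exponent, any dissipation of the form \eqref{Standing}, however weak, lowers the threshold.

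\begin{remark}
We do not claim the exponents for $g=0$ as new. We do not treat $n\geqslant4$, where the free wave kernel is not a measure, or kernels that are not completely monotone. If $\log V(T)/\log T$ has no limit, the theorems give only upper and lower bounds, in terms of its lower and upper limits.
\end{remark}

\section{Small data global in-time existence}\label{Sec-Global}

\subsection{Linear preliminaries}\label{Sec-Linear}

Under the Laplace transform in $t$ and the Fourier transform in $x$, the linear part of \eqref{Main} has the symbol $s^2+Q(s)|\xi|^2$, where
\[
Q(s):=1+\nu s+\int_0^\infty(1-\mathrm e^{-s\tau})g(\tau)\dd\tau .
\]
We set $\psi(s):=s/\sqrt{Q(s)}$. The function $V$ is nondecreasing, and \eqref{Standing} and dominated convergence give
\begin{equation}\label{V-Basic}
V(1)>0,\qquad V(T)=o(T)\ \text{ as }T\to\infty .
\end{equation}
The following lemma is proved in Appendix~\ref{App}.

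\begin{lemma}[The symbol]\label{Lem-Symbol}
The function $\psi$ is a Bernstein function with $\psi(0+)=0$ and $\psi(\infty)=\infty$, and $Q^{-1/2}$ and $1/\psi$ are Stieltjes functions. There are $c_1,C_1>0$ such that, for $0<\lambda\leqslant1$,
\begin{align}
\Re\psi(i\lambda)&\geqslant c_1\lambda^2V(1/\lambda),\label{Sym-Lower}\\
2\psi(\lambda)-\psi(2\lambda)&\leqslant C_1\lambda^2V(1/\lambda).\label{Sym-Upper}
\end{align}
\end{lemma}

By \cite[Chapters~1 and~5]{SSV}, there are a subordinator $(\sigma_r)_{r\geqslant0}$ and nonnegative random variables $Y_1,Y_2$, all independent, such that
\[
\E\,\mathrm e^{-s\sigma_r}=\mathrm e^{-r\psi(s)},\qquad\E\,\mathrm e^{-sY_j}=Q(s)^{-1/2}\qquad\text{for }\Re s\geqslant0 .
\]
We define the arrival times
\[
X_r^0:=\sigma_r,\qquad X_r^1:=\sigma_r+Y_1,\qquad X_r^2:=\sigma_r+Y_1+Y_2 .
\]
The measure $U:=\int_0^\infty\PP(\sigma_r\in\cdot\,)\dd r$ has Laplace transform $1/\psi$, which is a Stieltjes function vanishing at infinity. Hence $U$ has a nonincreasing, locally integrable density.

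Let $\mu$ be the normalized surface measure on the unit sphere if $n=3$. If $n=2$, let $\mu$ be the probability measure with density $(2\pi)^{-1}(1-|z|^2)^{-1/2}$ on the unit disc. By the formulas of Kirchhoff and Poisson,
\[
\mathsf W(r)f(x):=r\int f(x+rz)\,\mu(\mathrm dz)
\]
is the free wave propagator, with multiplier $\sin(r|\xi|)/|\xi|$. We define nonnegative measures $K,N_0,N_1,N_2$ on $[0,\infty)\times\R^n$ by
\begin{align}
\int\varphi\dd K&:=\int_0^\infty r\,\E\int\varphi(X_r^2,rz)\,\mu(\mathrm dz)\dd r,\label{K}\\
\int\varphi\dd N_j&:=\int_0^\infty(1+r)\,\E\int\varphi(X_r^j,rz)\,\mu(\mathrm dz)\dd r .\notag
\end{align}
They are even in $x$, and $K\leqslant N_2$.

\begin{lemma}[The fundamental solution]\label{Lem-K}
For $\Re s>0$ and $\xi\in\R^n$,
\begin{equation}\label{K-Symbol}
\int\mathrm e^{-st-ix\cdot\xi}\,K(\mathrm dt,\mathrm dx)=\frac1{s^2+Q(s)|\xi|^2}.
\end{equation}
In particular, $K(\mathrm dt\times\R^n)=t\dd t$.
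\end{lemma}

\begin{proof}
We have $\Re\psi(s)\geqslant\psi(\Re s)>0$. The left-hand side of \eqref{K-Symbol} therefore converges absolutely and equals
\[
\frac1{Q(s)}\int_0^\infty\mathrm e^{-r\psi(s)}\frac{\sin(r|\xi|)}{|\xi|}\dd r=\frac1{Q(s)(\psi(s)^2+|\xi|^2)} .
\]
Since $Q\psi^2=s^2$, this is \eqref{K-Symbol}. The last assertion is the case $\xi=0$.
\end{proof}

\begin{lemma}[The velocity propagator]\label{Lem-S}
Let $f\in\mathcal C^2$ be bounded together with its derivatives of order at most two, and put $f^\sharp:=|f|+|\nabla f|+|\Delta f|$. For each $x$, the measure $\int f(x-y)K(\mathrm dt,\mathrm dy)$ on $[0,\infty)$ has a density $S(t)f(x)$ with the following properties.
\begin{enumerate}
\item[(i)] The functions $S(t)f(x)$ and $\partial_tS(t)f(x)$ are continuous in $(t,x)$, bounded for bounded $t$, and locally absolutely continuous in $t$. Their values at $t=0$ are $0$ and $f(x)$.
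\item[(ii)] For every interval $J\subset[0,\infty)$ and $j\in\{0,1,2\}$,
\begin{equation}\label{S-Bound}
\int_J|\partial_t^jS(t)f(x)|\dd t\leqslant\int_{J\times\R^n}f^\sharp(x-y)\,N_{2-j}(\mathrm dt,\mathrm dy).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $x$, consider the signed measures
\[
A_j(\mathrm dt):=\int_0^\infty\partial_r^j\mathsf W(r)f(x)\,\PP(X_r^{2-j}\in\mathrm dt)\dd r,\qquad j\in\{0,1,2\}.
\]
Thus $A_0$ is the measure in the statement. Direct differentiation for $j=1$, and the identity $\partial_r^2\mathsf W=\mathsf W\Delta$ for $j=2$, show that
\begin{equation}\label{W-Bound}
|\partial_r^j\mathsf W(r)f(x)|\leqslant(1+r)\int f^\sharp(x+rz)\,\mu(\mathrm dz).
\end{equation}
Let $s>0$ and $Z:=\int_0^\infty\mathrm e^{-r\psi(s)}\mathsf W(r)f(x)\dd r$. Integration by parts in $r$ gives the Laplace transforms
\[
\widetilde A_0=Q^{-1}Z,\qquad\widetilde A_1=Q^{-1/2}\psi Z=s\widetilde A_0,\qquad\widetilde A_2=\psi^2Z-f(x)=s\widetilde A_1-f(x).
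\]
Moreover, $|A_2|\leqslant\|\Delta f\|_{L^\infty}\,U*U$, because $\int_0^\infty r\,\PP(\sigma_r\in\cdot\,)\dd r$ has Laplace transform $\psi^{-2}$. Hence $A_2$ has a locally integrable density, with a majorant independent of $x$. By uniqueness of Laplace transforms, $A_1$ has the density
\[
f(x)+A_2([0,t])=f(x)+\int_0^\infty\mathsf W(r)\Delta f(x)\,\PP(\sigma_r\leqslant t)\dd r,
\]
and $A_0$ has the density $A_1([0,t])$. This proves (i), where continuity in $x$ follows from dominated convergence. Since $\partial_t^jS(t)f(x)$ is the density of $A_j$, \eqref{W-Bound} implies (ii).
\end{proof}

If $F$ is continuous on $[0,T]\times\R^n$ and bounded, then Lemma~\ref{Lem-K} and dominated convergence show that $K*F$ is continuous there, with
\[
\|(K*F)(t,\cdot)\|_{L^\infty}\leqslant\int_0^t(t-t')\|F(t',\cdot)\|_{L^\infty}\dd t' .
\]
The contraction principle and Gronwall's inequality therefore give the local existence, uniqueness and blow-up criterion stated after \eqref{Mild}.

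\subsection{A space-time bound for the fundamental solution}

Esseen's inequality \cite[Lemma~1.16]{Petrov} states that every real random variable $X$ satisfies
\[
\sup_{a\in\R}\PP(a\leqslant X\leqslant a+1)\leqslant C\int_{-1}^1|\E\,\mathrm e^{i\lambda X}|\dd\lambda
\]
with an absolute constant $C$. By \eqref{Sym-Lower}, it follows that
\begin{equation}\label{Concentration}
\sup_{a\in\R}\PP(a\leqslant\sigma_r\leqslant a+1)\lesssim q(r):=\int_0^1\exp\bigl(-c_1r\lambda^2V(1/\lambda)\bigr)\dd\lambda .
\end{equation}
The function $q$ is nonincreasing and at most $1$. Also $q(r)\lesssim q(r+3)$, since $\lambda^2V(1/\lambda)$ is bounded on $(0,1]$.

\begin{prop}[Amalgam bound]\label{Prop-Amalgam}
For $p\geqslant\frac{n+1}{n-1}$ and $j\in\{0,1,2\}$,
\begin{equation}\label{Amalgam}
\|N_j\|_{\M_p}^p\lesssim1+\int_1^\infty r^{(n-1)(1-\frac p2)}q(r)^{\frac{(n-1)p}2-1}\dd r .
\end{equation}
\end{prop}

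\begin{proof}
The measures $N_1$ and $N_2$ are averages of time translates of $N_0$. By Minkowski's inequality, it suffices to treat $N_0$. For integers $i,l\geqslant0$ put
\[
P_{il}:=\int_i^{i+1}\PP(l\leqslant\sigma_r<l+1)\dd r .
\]
Then $\sum_lP_{il}=1$, $\sum_iP_{il}=U([l,l+1))\leqslant U([0,1])$ and $P_{il}\lesssim q(i)$. The first and third properties, and Schur's test applied with the first two, give
\begin{equation}\label{P-Bounds}
\|(P_{il})_l\|_{\ell^p}\lesssim q(i)^{1-\frac1p},\qquad\Bigl\|\Bigl(\sum_ic_iP_{il}\Bigr)_l\Bigr\|_{\ell^p}\lesssim\|(c_i)_i\|_{\ell^p}.
\end{equation}

Fix $k\in\Z^n$ and put $\rho:=|k|$. For $r\in[i,i+1]$ we have
\[
(1+r)\,\mu\{z:rz\in\Box_k\}\lesssim\kappa_i:=
\begin{cases}
\langle\rho\rangle^{-1}\mathbf 1_{\{|i-\rho|\leqslant3\}}&\text{if }n=3,\\
\langle\rho\rangle^{-\frac12}\langle i-\rho\rangle^{-\frac12}\mathbf 1_{\{i\geqslant\rho-3\}}&\text{if }n=2.
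\end{cases}
\]
This is clear for $r<1$. For $r\geqslant1$ and $n=3$, it holds because a sphere meets a unit cube in a set of bounded area. For $r\geqslant1$ and $n=2$, the left-hand side is at most $Cr^{-1/2}\int_{\Box_k\cap B_r}(r-|x|)^{-1/2}\dd x$, and the bound follows in polar coordinates. Consequently,
\[
N_0(\Box_{(l,k)})\lesssim\sum_i\kappa_iP_{il},
\]
and $q(i)\lesssim q(\rho)$ whenever $\kappa_i\neq0$. We claim that
\begin{equation}\label{Column}
\bigl\|\bigl(N_0(\Box_{(l,k)})\bigr)_l\bigr\|_{\ell^p}\lesssim\langle\rho\rangle^{-\frac{n-1}2}q(\rho)^{\frac{n-1}2-\frac1p}.
\end{equation}
For $n=3$, this follows from the first bound in \eqref{P-Bounds}. For $n=2$, let $L:=1/q(\rho)\geqslant1$. By the first bound in \eqref{P-Bounds}, the terms with $i\leqslant\rho+L$ contribute at most
\[
C\langle\rho\rangle^{-\frac12}L^{\frac12}q(\rho)^{1-\frac1p}.
\]
By the second bound and $p>2$, the other terms contribute at most
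\[
C\langle\rho\rangle^{-\frac12}\Bigl(\sum_{i>\rho+L}(i-\rho)^{-\frac p2}\Bigr)^{\frac1p}\lesssim\langle\rho\rangle^{-\frac12}L^{\frac1p-\frac12}.
\]
Both contributions agree with the right-hand side of \eqref{Column}. Raising \eqref{Column} to the power $p$ and summing over $k$ gives \eqref{Amalgam}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm-Global}}

Let $\ell$ be of logarithmic type and $2\leqslant T\leqslant T'$. Repeated squaring shows that $\ell(T')/\ell(T)$ and its reciprocal are bounded by a fixed power of $2\log T'/\log T$, up to a constant. Hence, for every $\epsilon>0$,
\begin{equation}\label{Potter}
(T'/T)^{-\epsilon}\lesssim_\epsilon\ell(T')/\ell(T)\lesssim_\epsilon(T'/T)^{\epsilon}.
\end{equation}
We introduce the width and the growth rate
\[
w_*(T):=\bigl(T\ell(T)\bigr)^{\frac1\gamma},\qquad I(T):=T^{\,n-\frac{(n-1)p}2}\,w_*(T)^{1-\frac{(n-1)p}2}.
\]
By \eqref{Potter}, $w_*(T)=T^{1/\gamma+o(1)}$, so $\ell(w_*(T))\approx\ell(T)$ for large $T$. From \eqref{pn} we obtain
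\begin{equation}\label{I}
I(T)=T^{\frac{(n-1)(\gamma+1)}{2\gamma}(p_n(\gamma)-p)+o(1)},\qquad\text{and}\qquad I(T)=\ell(T)^{-\frac{n-1}{\gamma+1}}\ \text{ if }p=p_n(\gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm-Global}]
Let $r$ be large and $w:=w_*(r)$. For $\frac1w\leqslant\lambda\leqslant\frac12$, the hypothesis on $V$ and \eqref{Potter} give
\[
r\lambda^2V(1/\lambda)\gtrsim r\lambda^\gamma\ell(1/\lambda)\gtrsim r\lambda^\gamma\ell(w)(w\lambda)^{-\frac12}\approx(w\lambda)^{\gamma-\frac12}\geqslant(w\lambda)^{\frac12}.
\]
For $\frac12\leqslant\lambda\leqslant1$ we have $r\lambda^2V(1/\lambda)\gtrsim r$. It follows that $q(r)\lesssim1/w_*(r)$. The integrand in \eqref{Amalgam} is thus at most $CI(r)/r$ for large $r$, and this is integrable at infinity by \eqref{I}. Hence $\|N_j\|_{\M_p}<\infty$ for $j=0,1,2$, and $\|K\|_{\M_p}<\infty$.

The difference set of two unit cubes meets a bounded number of lattice cubes. Young's inequality $\ell^p*\ell^1\subset\ell^p$ therefore gives
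\begin{equation}\label{Young}
\|K*F\|_{\X_p}\lesssim\|K\|_{\M_p}\|F\|_{\X_1}.
\end{equation}
An absolutely continuous function satisfies $\sup_{[l,l+1]}|v|\leqslant\int_l^{l+1}(|v|+|v'|)\dd t$. We apply this to $S(t)v_1(x)$ and $\partial_tS(t)u_0(x)$ and use \eqref{S-Bound}. Young's inequality in the space variable then yields
\[
\|u_{\lin}\|_{\X_p}\lesssim\sum_{j=0}^2\|N_j\|_{\M_p}\bigl(\|u_0^\sharp\|_{\X_1}+\|v_1^\sharp\|_{\X_1}\bigr)\lesssim\|(u_0,u_1)\|_{\A}.
\]
Finally, $\||u|^p\|_{\X_1}=\|u\|_{\X_p}^p$, and H\"older's inequality gives
\[
\||u|^p-|v|^p\|_{\X_1}\leqslant p\bigl(\|u\|_{\X_p}+\|v\|_{\X_p}\bigr)^{p-1}\|u-v\|_{\X_p}.
\]
By \eqref{Young}, for small data the map $u\mapsto u_{\lin}+K*|u|^p$ is a contraction on the set of continuous functions on $[0,\infty)\times\R^n$ with $\|u\|_{\X_p}\leqslant2\|u_{\lin}\|_{\X_p}$. Its fixed point is bounded, so it is the maximal mild solution. The last assertions of the theorem follow from $\|u\|_{\X_p}<\infty$.
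\end{proof}

\section{The wave front and the nonlinear lower-bound inequality}\label{Sec-Front}

From now on, $u_0$ and $u_1$ are as in Theorem~\ref{Thm-Blowup}, and we suppose that $T_{\max}=\infty$. We will reach a contradiction by studying the nondecreasing function
\[
M(T):=m_1+\int_0^T\!\!\int_{B_T}|u|^p\dd x\dd t .
\]
The solution does not vanish identically. Otherwise $u_{\lin}=0$, and Lemma~\ref{Lem-S}(i) gives first $u_0=0$ and then $u_1=0$. By \eqref{Sign}, there is $m_0>0$ such that
\begin{equation}\label{M-Positive}
M(T)\geqslant m_0\quad\text{for all large }T .
\end{equation}
We also note that $\int v_1\dd x=m_1$. This section uses no assumption on $V$ beyond \eqref{Standing}.

\subsection{A duality identity}

Let $\varphi$ be smooth on $\R^{1+n}$ and bounded with its derivatives, and assume that it vanishes whenever $t$ or $|x|$ is large. Put
\begin{equation}\label{Phi}
\Phi(t',y):=\int\varphi(t'+t,y+x)\,K(\mathrm dt,\mathrm dx).
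\end{equation}
We multiply \eqref{Mild} by $\varphi$, integrate by parts in $t$ in the term containing $u_0$, and use Fubini's theorem. This gives
\begin{equation}\label{Duality}
\iint_{t\geqslant0}u\varphi=\iint_{t\geqslant0}|u|^p\Phi+\int v_1(y)\Phi(0,y)\dd y-\int u_0(y)\partial_t\Phi(0,y)\dd y .
\end{equation}

For $\zeta\in\mathcal C_0^\infty(\R^{1+n})$, we may take $\varphi=\mathcal P^*\zeta$, where
\[
\mathcal P^*\zeta:=\zeta_{tt}-\Delta\zeta+\nu\Delta\zeta_t-\int_0^\infty g(\tau)\bigl[\Delta\zeta(t)-\Delta\zeta(t+\tau)\bigr]\dd\tau .
\]
In this case $\Phi=\zeta$. Indeed, Fourier inversion of $\mathrm e^t\zeta$ writes $\zeta$ as a superposition, with a Schwartz amplitude, of the functions $\mathrm e^{-st-ix\cdot\xi}$ with $\Re s=1$. On these functions $\mathcal P^*$ acts as multiplication by $s^2+Q(s)|\xi|^2$, and by \eqref{K-Symbol} the operation \eqref{Phi} divides by the same factor.

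\subsection{Localization of the arrival time}

\begin{lemma}[Width of the front]\label{Lem-Width}
There are $\theta\in(0,\frac18]$ and $w_0\geqslant1$ with the following property. Suppose that
\begin{equation}\label{Admissible}
w_0\leqslant w\leqslant\theta T\qquad\text{and}\qquad TV(w)\leqslant\theta w^2,
\end{equation}
and put $\beta:=Q(1/w)^{-1/2}\in(0,1]$. Then
\[
\PP\bigl(|X_r^2-\beta r|\leqslant2w\bigr)\geqslant\tfrac12\qquad\text{for }0\leqslant r\leqslant3T .
\]
\end{lemma}

\begin{proof}
Let $\lambda:=1/w$, so that $\psi(\lambda)=\beta\lambda$. The random variable $Z:=\exp(-\lambda(\sigma_r-\beta r))$ has mean $1$. By \eqref{Sym-Upper} and \eqref{Admissible},
\[
\operatorname{Var}Z=\exp\bigl(r(2\psi(\lambda)-\psi(2\lambda))\bigr)-1\leqslant\mathrm e^{3C_1\theta}-1\leqslant\tfrac1{16}
\]
if $\theta$ is small. Chebyshev's inequality shows that $|Z-1|\leqslant\frac12$ with probability at least $\frac34$. On this event, $|\sigma_r-\beta r|\leqslant w$. It remains to choose $w_0$ so large that $\PP(Y_1+Y_2>w_0)\leqslant\frac14$.
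\end{proof}

We call a pair $(T,w)$ \emph{admissible} if it satisfies \eqref{Admissible}. By \eqref{V-Basic}, admissible pairs satisfy $w\gtrsim\sqrt T$.

\subsection{Lower and upper bounds for the mass}

\begin{prop}[Accumulation on the front]\label{Prop-Front}
For all admissible pairs $(T,w)$ with $T$ sufficiently large,
\begin{equation}\label{Front}
M(5T)-M(T/2)\gtrsim T^{\,n-\frac{(n-1)p}2}\,w^{1-\frac{(n-1)p}2}\,M(w)^p .
\end{equation}
\end{prop}

\begin{proof}
Choose cutoffs $\chi\in\mathcal C_0^\infty((\frac12,4))$ and $\eta\in\mathcal C_0^\infty((-6,6))$ with values in $[0,1]$, such that $\chi=1$ on $[1,3]$ and $\eta=1$ on $[-5,5]$. We apply \eqref{Duality} to
\[
\varphi(t,x):=\chi\Bigl(\frac{|x|}T\Bigr)\,\eta\Bigl(\frac{t-\beta|x|}w\Bigr).
\]
Its support has measure at most $CT^nw$ and lies in $\{t\leqslant5T,\ T/2<|x|<4T\}$. Since $K\geqslant0$, we have $\Phi\geqslant0$ everywhere.

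We first bound $\Phi$ from below near the origin. Let $0\leqslant t'\leqslant w$ and $|y|\leqslant w$. Suppose that
\[
\tfrac32T\leqslant r\leqslant\tfrac52T,\qquad1-\frac wr\leqslant|z|\leqslant1,\qquad|X_r^2-\beta r|\leqslant2w .
\]
Then $\bigl||y+rz|-r\bigr|\leqslant2w\leqslant T/4$ and $\bigl|t'+X_r^2-\beta|y+rz|\bigr|\leqslant5w$. Hence $\varphi(t'+X_r^2,y+rz)=1$. The set of these $z$ has $\mu$-measure $1$ if $n=3$, and at least $\sqrt{w/r}$ if $n=2$. Therefore \eqref{K} and Lemma~\ref{Lem-Width} give
\begin{equation}\label{Phi-Lower}
\Phi(t',y)\gtrsim\Theta:=T^2\Bigl(\frac wT\Bigr)^{\frac{3-n}2}\qquad\text{for }0\leqslant t'\leqslant w,\ |y|\leqslant w .
\end{equation}

Next we estimate the terms containing the data. We have $|\nabla_{t,x}\varphi|\lesssim1/w$, and $K([0,5T]\times\R^n)\lesssim T^2$ by Lemma~\ref{Lem-K}. Hence $|\nabla_{t,y}\Phi(0,y)|\lesssim T^2/w$. Since the data have compact support, the last two terms of \eqref{Duality} sum to
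\[
m_1\Phi(0,0)+O(T^2/w).
\]
The ratio of $T^2/w$ to $\Theta$ is $w^{-1}$ if $n=3$, and $T^{1/2}w^{-3/2}$ if $n=2$. It tends to zero as $T\to\infty$, because $w\gtrsim\sqrt T$. Thus \eqref{Duality}, \eqref{Phi-Lower}, \eqref{Sign} and \eqref{M-Positive} imply, for large $T$,
\[
\iint_{t\geqslant0}u\varphi\gtrsim\Theta\,M(w).
\]
On the other hand, H\"older's inequality gives
\[
\Bigl(\iint_{t\geqslant0}|u|\varphi\Bigr)^p\lesssim(T^nw)^{p-1}\bigl(M(5T)-M(T/2)\bigr).
\]
Since $\Theta^p(T^nw)^{1-p}=T^{\,n-\frac{(n-1)p}2}w^{1-\frac{(n-1)p}2}$, this proves \eqref{Front}.
\end{proof}

The opposite bound comes from the test function method of Mitidieri and Pohozaev \cite{MP}.

\begin{prop}[Polynomial upper bound]\label{Prop-Upper}
For all large $T$, one has $M(T)\lesssim T^{\,n+1-2p'}$.
\end{prop}

\begin{proof}
Choose $\eta\in\mathcal C_0^\infty((-2,2))$ and $\chi\in\mathcal C_0^\infty(B_2)$ with values in $[0,1]$. We require that $\eta=1$ on $[-1,1]$, that $\eta$ is nonincreasing on $[0,\infty)$, and that $\chi=1$ on $B_1$. Fix an integer $l\geqslant2p'$ and put
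\[
\zeta(t,x):=\eta(t/T)^l\chi(x/T)^l .
\]
For $t,\tau\geqslant0$ and $T\geqslant1$, the monotonicity of $\eta$ gives
\[
0\leqslant\eta(t/T)^l-\eta\bigl((t+\tau)/T\bigr)^l\lesssim\eta(t/T)^{l-1}\min\{1,\tau\}.
\]
By \eqref{Standing}, it follows that
\[
|\mathcal P^*\zeta|\lesssim T^{-2}\bigl(\eta(t/T)\chi(x/T)\bigr)^{l-2}\leqslant T^{-2}\zeta^{1/p}\qquad\text{for }t\geqslant0 .
\]
We use \eqref{Duality} with $\varphi=\mathcal P^*\zeta$ and $\Phi=\zeta$. If $B_T$ contains the supports of the data, then H\"older's and Young's inequalities yield
\[
m_1+\iint_{t\geqslant0}|u|^p\zeta=\iint_{t\geqslant0}u\,\mathcal P^*\zeta\leqslant\frac12\iint_{t\geqslant0}|u|^p\zeta+CT^{\,n+1-2p'} .
\]
The claim follows because $m_1\geqslant0$ and $\zeta=1$ on $[0,T]\times B_T$.
\end{proof}

\section{Blow-up in the range $1<p\leqslant\frac{n+1}{n-1}$}\label{Sec-Kato}

In this range no information about the kernel is needed.

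\begin{proof}[Proof of Theorem~\ref{Thm-Blowup} for $1<p\leqslant\frac{n+1}{n-1}$]
Here $n+1-2p'\leqslant0$, so $M$ is bounded by Proposition~\ref{Prop-Upper}. Since $M$ is nondecreasing, $M(5T)-M(T/2)\to0$ as $T\to\infty$. By \eqref{V-Basic}, however, the pair $(T,\theta T)$ is admissible for large $T$. Proposition~\ref{Prop-Front} and \eqref{M-Positive} then give
\[
M(5T)-M(T/2)\gtrsim T^{\,n+1-(n-1)p}\geqslant1,
\]
which is a contradiction.
\end{proof}

\section{Blow-up up to the critical exponent}\label{Sec-Critical}

\subsection{An iteration with delay}

The next lemma is a slicing argument in the spirit of \cite{AKT}. The case $\delta=\frac12$ with constant $h$ corresponds to the iteration in \cite[Section~7]{Chen}. We need a version for all $\delta>\frac1p$ in which the integral of $h$ may diverge slowly.

\begin{lemma}[Superpolynomial growth]\label{Lem-Slicing}
Let $p>1$ and $\frac1p<\delta<1$. Let $h$ be of logarithmic type with $\int_2^\infty h(T)\frac{\mathrm dT}T=\infty$. Suppose that $M$ is positive and nondecreasing for large $T$ and satisfies
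\begin{equation}\label{Delay}
M(5T)-M(T/2)\geqslant h(T)\,M(T^\delta)^p\qquad\text{for all large }T .
\end{equation}
Then $\limsup_{T\to\infty}\log M(T)/\log T=\infty$.
\end{lemma}

\begin{proof}
Since $1/\delta<p$, we can choose an integer $d\geqslant1$ such that $b:=\delta^{-1/d}$ satisfies
\[
b\leqslant2\qquad\text{and}\qquad b^{d+1}<p .
\]
Let $T_0$ be large, and put $T_{j+1}:=T_j^b$ and $f_j:=M(T_j)$. Then $T_j^\delta=T_{j-d}$ for $j\geqslant d$. The interval $[T_j,T_{j+1}]$ contains at least $c\log T_j$ nonoverlapping intervals of the form $[T/2,5T]$, and $h\approx h(T_j)$ on it. Summing \eqref{Delay} over these intervals gives
\begin{equation}\label{Discrete}
f_{j+1}-f_j\geqslant h_jf_{j-d}^p\quad\text{for }j\geqslant d,\qquad\text{where }h_j:=c'h(T_j)\log T_j
\end{equation}
and $c'>0$. Since $h_j\approx\int_{T_j}^{T_{j+1}}h(T)\frac{\mathrm dT}T$, we have $\sum_jh_j=\infty$. There is also $\kappa\in(0,1]$ such that $h_{j+d+1}\geqslant\kappa h_j$ for all $j$.

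We claim that the sequence $E_j:=h_jf_{j-d}^{p-1}$ is unbounded. Suppose that it is bounded. If $f_{j+1}\leqslant2f_{j-d}$, then \eqref{Discrete} gives
\[
h_j\leqslant2^p\,\frac{f_{j+1}-f_j}{f_{j+1}^p}\leqslant2^p\int_{f_j}^{f_{j+1}}y^{-p}\dd y\lesssim f_{j-d}^{1-p}-f_{j+1}^{1-p}.
\]
If $f_{j+1}>2f_{j-d}$, then
\[
h_j=E_jf_{j-d}^{1-p}\lesssim f_{j-d}^{1-p}-f_{j+1}^{1-p}.
\]
The sum over $j\geqslant d$ of $f_{j-d}^{1-p}-f_{j+1}^{1-p}$ is at most $(d+1)f_0^{1-p}$. This contradicts $\sum_jh_j=\infty$ and proves the claim.

By \eqref{Discrete}, we have $f_{j+1}\geqslant E_jf_{j-d}$, and hence
\[
E_{j+d+1}=h_{j+d+1}f_{j+1}^{p-1}\geqslant\kappa h_jE_j^{p-1}f_{j-d}^{p-1}=\kappa E_j^p .
\]
Choose $j_0\geqslant d$ with $\kappa^{\frac1{p-1}}E_{j_0}\geqslant\mathrm e$, and put $j_i:=j_0+i(d+1)$. By induction, $\kappa^{\frac1{p-1}}E_{j_i}\geqslant\exp(p^i)$. It follows that
\[
\log M(T_{j_i+1})\geqslant p^i+\log f_0,\qquad\text{whereas}\qquad\log T_{j_i+1}=b^{i(d+1)}\log T_{j_0+1}.
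\]
Since $p>b^{d+1}$, the lemma follows.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{Thm-Blowup} for $p>\frac{n+1}{n-1}$]
Since $p_n(1)<p\leqslant p_n(\gamma)$, we have $\gamma>1$. Also $p>2\geqslant\gamma$, so we may fix $\delta$ with
\[
\frac1p<\delta<\frac1\gamma .
\]
Put $w:=Aw_*(T)$, where $A\geqslant1$ is a constant. Recall that $w_*(T)=T^{1/\gamma+o(1)}$. For $T$ large, depending on $A$, we therefore have
\[
\max\{w_0,T^\delta,T^{1/4}\}\leqslant w\leqslant\theta T .
\]
In particular, $\ell(w)\leqslant C\ell(T)$ with $C$ independent of $A$. The hypothesis on $V$ gives
\[
\frac{TV(w)}{w^2}\leqslant C\,\frac{T\ell(T)}{w^\gamma}=\frac C{A^\gamma}.
\]
We fix $A$ so large that the right-hand side is at most $\theta$. Then $(T,w)$ is admissible for all large $T$, and Proposition~\ref{Prop-Front} yields
\[
M(5T)-M(T/2)\gtrsim I(T)\,M(T^\delta)^p .
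\]
If $p<p_n(\gamma)$, then $I(T)\gtrsim1$ by \eqref{I}, so \eqref{Delay} holds with a constant function $h$. If $p=p_n(\gamma)$, it holds with $h=c\,\ell^{-\frac{n-1}{\gamma+1}}$. This function is of logarithmic type, and $\int_2^\infty h(T)\frac{\mathrm dT}T=c\,\mathcal I=\infty$. In both cases, Lemma~\ref{Lem-Slicing} shows that $M$ is not polynomially bounded. This contradicts Proposition~\ref{Prop-Upper}, so $T_{\max}<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Coro}]
By \eqref{V-Basic}, we have $1\lesssim V(T)\lesssim T$ for $T\geqslant2$. Theorem~\ref{Thm-Global} with $\gamma=2$ and Theorem~\ref{Thm-Blowup} with $\gamma=1$, both with $\ell=1$, give (iii).

In (i), the same bounds force $\gamma\in[1,2]$. We have $V(T)\gtrsim T^{2-\gamma'}$ for $\gamma'>\gamma$, and $V(T)\lesssim T^{2-\gamma'}$ for $\gamma'<\gamma$. Since $p_n$ is continuous and increasing, (i) follows from the two theorems with $\gamma'\in[1,2]$ close to $\gamma$, and from (iii) when no such $\gamma'$ is available.

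Part (ii) is immediate from the two theorems, because the conditions on the data in Theorem~\ref{Thm-Blowup} are unchanged under multiplication by a positive number.
\end{proof}

\appendix

\section{Bounds for the symbol}\label{App}

\begin{proof}[Proof of Lemma~\ref{Lem-Symbol}]
By Bernstein's theorem and \eqref{Standing}, there is a nonnegative measure $\varrho$ on $(0,\infty)$ such that
\[
g(\tau)=\int a\,\mathrm e^{-a\tau}\varrho(\mathrm da),\qquad Q(s)=1+\nu s+\int\frac s{s+a}\,\varrho(\mathrm da),\qquad\int\frac{\varrho(\mathrm da)}{1+a}<\infty .
\]
Thus $Q$ is a complete Bernstein function. We use the following facts from \cite[Chapter~7]{SSV}. If $f\not\equiv0$ is a complete Bernstein function, then so are $\sqrt f$ and $s/f(s)$, and $1/f$ is a Stieltjes function. Hence $\psi$ is a complete Bernstein function, and $Q^{-1/2}$ and $1/\psi$ are Stieltjes functions. The limits of $\psi$ follow from $1\leqslant Q(s)\lesssim1+s$.

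For $\lambda>0$, put
\[
G(\lambda):=\nu+\int\frac a{a^2+\lambda^2}\,\varrho(\mathrm da).
\]
Fubini's theorem gives
\[
V(T)=\nu+\int\frac{1-(1+aT)\mathrm e^{-aT}}a\,\varrho(\mathrm da).
\]
Since $1-(1+y)\mathrm e^{-y}\approx\frac{y^2}{1+y^2}$ for $y>0$, we conclude that
\begin{equation}\label{G}
G(\lambda)\approx V(1/\lambda).
\end{equation}

Let $0<\lambda\leqslant1$. We have $\Re Q(i\lambda)\geqslant1$, $\Im Q(i\lambda)=\lambda G(\lambda)$ and $|Q(i\lambda)|\lesssim1$. Write $Q(i\lambda)=R\,\mathrm e^{i\vartheta}$ with $0<\vartheta<\frac\pi2$. Then
\[
\Re\psi(i\lambda)=\lambda R^{-\frac12}\sin\frac\vartheta2\geqslant\frac\lambda2R^{-\frac12}\sin\vartheta=\frac12R^{-\frac32}\lambda^2G(\lambda).
\]
Together with \eqref{G}, this proves \eqref{Sym-Lower}. Finally, $Q\geqslant1$ on $(0,\infty)$, so the mean value theorem gives
\begin{align*}
2\psi(\lambda)-\psi(2\lambda)&=2\lambda\bigl(Q(\lambda)^{-\frac12}-Q(2\lambda)^{-\frac12}\bigr)\leqslant\lambda\bigl(Q(2\lambda)-Q(\lambda)\bigr)\\
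&=\lambda^2\Bigl(\nu+\int\frac{a}{(a+\lambda)(a+2\lambda)}\,\varrho(\mathrm da)\Bigr)\leqslant\lambda^2G(\lambda).
\end{align*}
By \eqref{G}, this is \eqref{Sym-Upper}.
\end{proof}

\end{document}
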